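\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Yo}{\mathfrak{Y}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
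\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\Assoc}{\mathrm{Assoc}}
\newcommand{\LM}{\mathrm{LM}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\PrL}{\mathrm{Pr}^L}
\newcommand{\PSh}{\mathrm{PSh}^{\cV}}
\newcommand{\coPSh}{\mathrm{coPSh}^{\cV}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Duality for enriched presheaves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berman proved that the presheaves on a $\cV$-enriched $\infty$-category form a dualizable $\cV$-module, whose dual is the module of copresheaves. We give a short proof, starting from the same operadic definitions. It deduces the theorem from an adjunction between two ordinary categories of words. Along the way we recover the enriched Yoneda lemma and the universal property of enriched presheaves.
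\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S1}
\noindent Let $\cV$ be a presentable, closed monoidal $\infty$-category, not necessarily symmetric. Let $\cC$ be a $\cV$-enriched category in the sense of Gepner--Haugseng \cite{GH}, with a small set $S$ of objects. Berman \cite{Ber} defines an $\infty$-category $\PSh(\cC;\cM)$ of presheaves on $\cC$ with values in a left $\cV$-module $\cM$. Such a presheaf consists of objects $\cF(X)\in\cM$ and coherent action maps $\cC(X,Y)\otimes\cF(Y)\to\cF(X)$. Likewise there are copresheaves $\coPSh(\cC;\cN)$ with values in a right module $\cN$. The module is omitted from the notation when it is $\cV$.

The main theorem of \cite{Ber} is the following.

\begin{theorem}[\cite{Ber} 1.7]\label{ThmDual}
The right $\cV$-module $\PSh(\cC)$ and the left $\cV$-module $\coPSh(\cC)$ are dual to each other in $\PrL$.
\end{theorem}

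\noindent It comes with two companions, which describe tensor products with $\PSh(\cC)$ and maps out of it.

\begin{theorem}[\cite{Ber} 1.2, 1.3, 1.6]\label{ThmTensor}
The pointwise action makes $\PSh(\cC)$ a presentable right $\cV$-module. For every presentable left $\cV$-module $\cM$ there is an equivalence
$$\PSh(\cC)\otimes_\cV\cM\cong\PSh(\cC;\cM),$$
under which $(\cF\otimes M)(X)\cong\cF(X)\otimes M$.
\end{theorem}

\begin{theorem}[\cite{Ber} 6.1]\label{ThmFree}
For every presentable right $\cV$-module $\cN$, composition with the Yoneda copresheaf $\Yo\in\coPSh(\cC;\PSh(\cC))$ is an equivalence
$$\Fun^L_\cV(\PSh(\cC),\cN)\to\coPSh(\cC;\cN).$$
\end{theorem}

\noindent Berman's proofs use operadic Kan extensions to build free presheaves, a second model (obtained by operadic approximation) to compute limits and colimits and to build a comparison functor, and two applications of the Barr--Beck Theorem. Hinich \cite{HinCol} and Heine \cite{Heine} also prove Theorem \ref{ThmFree}, in the course of comparing enriched categories with weakly tensored ones.

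The shortest earlier route known to us has two steps. One first constructs a monoidal $\infty$-category of quivers whose algebras are the enriched categories, and identifies it with the $\cV$-linear endomorphisms of $\cV^S$ (Hinich, \cite{HinYon} 4.5.3). Then $\cC$ is a monad, and one applies the theory of monads and their modules (\cite{HA} 4.7.3, 4.8.4). Reutter--Zetto \cite{RZ} develop enriched category theory from this monadic starting point.

We will prove all three theorems without either step. Our only input from the theory of operads, beyond the tensor products needed to state the theorems, is the universal property of the monoidal envelope. In particular we do not use a monadicity theorem, and we do not assume the case of one object.

\subsection{Methods}
\noindent Words in the letters $(X,Y)\in S\times S$ form an ordinary strict monoidal category $\bE$, and an enriched category is a monoidal functor $\bE\to\cV$. Words with an extra final letter $(X,\ast)$ form a left $\bE$-module $\bL$, and words with an extra initial letter $(\ast,Y)$ form a right $\bE$-module $\bR$. Presheaves and copresheaves are $\bE$-linear functors out of $\bL$ and $\bR$.

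Splicing $(X,\ast)$ and $(\ast,Y)$ into $(X,Y)$ defines a pairing $\bL\times\bR\to\bE$, and hence a functor
$$\Phi:\bR\otimes_\bE\cM\to\Fun_\bE(\bL,\cM)\cong\PSh(\cC;\cM).$$
Everything follows formally once $\Phi$ is known to be an equivalence. The reason that it is one is a bijection between sets of morphisms of words: \emph{appending $(X,\ast)$ is left adjoint to splicing with $(\ast,X)$} (Lemma \ref{LemWords}). This adjunction computes the maps out of the generators of the target of $\Phi$. Its mirror image computes the maps out of the generators of the source, and the two answers agree.

\subsection{Scope}
\noindent As in \cite{Ber}, the objects of $\cC$ form a set. We also keep $\cC$ fixed, and do not discuss functoriality in $\cC$. We take definitions from \cite{Ber}, but no results. Remarks \ref{RmkAction} and \ref{RmkYoneda} check that our $\cV$-action and Yoneda copresheaf are the ones constructed there; the proofs do not depend on these remarks.

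\subsection{Summary}
\noindent Section \ref{S2} lists the general facts we need. Section \ref{S3} introduces words, and obtains the Yoneda lemma and the description of limits and colimits of presheaves. In Section \ref{S4} we show that $\Phi$ is an equivalence and deduce Theorem \ref{ThmTensor}. Theorems \ref{ThmFree} and \ref{ThmDual} follow in Section \ref{S5}.

\subsection{Acknowledgments}
\noindent Several ideas used here are due to others. Berman \cite{BerTHH} treats enriched categories as symmetric monoidal functors out of an envelope, and studies THH through presheaves on that envelope. Splicing is the form taken on words by the pairing of \cite{Ber} Section 5.2. Heine \cite{Heine} works with presheaves on the envelope of the base of enrichment, and Blans--Linskens \cite{BL} use envelopes to simplify the construction of free algebras.

When $|S|=1$, the categories $\bE$, $\bL$, $\bR$ are three of the hom-categories of the free adjunction \cite{SS}. Their use in describing algebras over a monad goes back to Lawvere \cite{Law}, and for $\infty$-categories to Riehl--Verity \cite{RV}. The statement that $\Phi$ is an equivalence is an analogue of the agreement of Kleisli and Eilenberg--Moore objects in a locally cocomplete bicategory \cite{Street,CKW}. The argument with generators is modeled on \cite{HTT} 5.1.6. What we add is the observation that the adjunction of words is enough to prove Berman's theorems.

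\subsection{Notation}
\noindent We cite \cite{HTT} and \cite{HA} as HTT and HA. Presentable modules are modules in $\PrL$, and all tensor products of $\infty$-categories are formed in $\PrL$. We write $\Fun^\otimes$ for monoidal functors, $\Fun_\cV$ for $\cV$-linear functors (neither is lax), and add a superscript $L$ for those which preserve colimits. Presheaves of spaces are denoted $\cP(-)$. Ordinary categories are identified with their nerves.

\section{Preliminaries}\label{S2}
\noindent Nothing in this section is specific to enriched categories.

\subsection{Monoidal envelopes}\label{S21}
\noindent Let $p:\cO'\to\cO$ be a fibration of $\infty$-operads. Its \emph{envelope} is $\Env_\cO(\cO')=\cO'\times_\cO\mathrm{Act}(\cO)$, where $\mathrm{Act}(\cO)\subseteq\Fun(\Delta^1,\cO)$ is spanned by the active morphisms. So an object over $T\in\cO$ is an object $\Gamma\in\cO'$ with an active morphism $p(\Gamma)\to T$. The envelope is an $\cO$-monoidal $\infty$-category, on which active morphisms of $\cO$ act by postcomposition. For every $\cO$-monoidal $\infty$-category $\cD$, restriction to $\cO'$ is an equivalence
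\begin{equation}\label{EqEnv}
\Fun^\otimes_\cO(\Env_\cO(\cO'),\cD)\cong\Alg_{\cO'/\cO}(\cD)
\end{equation}
(HA 2.2.4.4 and 2.2.4.9).

\subsection{Presentable modules}\label{S22}
\noindent We use three standard facts.
\begin{itemize}
\item The functor $\cP:\mathrm{Cat}\to\PrL$ is symmetric monoidal. A monoidal (or linear) functor from a small $\infty$-category to an algebra (or module) in $\PrL$ extends uniquely to a colimit-preserving one on presheaves (HA 4.8.1.8 and 4.8.1.10).
\item The relative tensor product $\cN\otimes_\cA\cM$ is the colimit of the bar construction $\cN\otimes\cA^{\otimes\bullet}\otimes\cM$. It is associative and unital on bimodules (HA 4.4.2--4.4.3). For a map of algebras $\cA\to\cV$, the functor $\cV\otimes_\cA-$ is left adjoint to restriction (HA 4.6.2.17).
\item Limits in $\PrL$ are limits of the underlying $\infty$-categories. Colimits are computed as limits along the right adjoints (HTT 5.5.3.13 and 5.5.3.18).
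\end{itemize}

\noindent Now let $\bE$ be a small strict monoidal category with a monoidal functor $\bE\to\cV$. Let $\cM$ and $\cN$ be presentable left and right $\cV$-modules; they are modules over $\bE$ and $\cP(\bE)$ by restriction. For a small left $\bE$-module $\bL$ and a small right $\bE$-module $\bR$, abbreviate
$$\bR\otimes_\bE\cM=\cP(\bR)\otimes_{\cP(\bE)}\cM,\qquad\cN\otimes_\bE\bL=\cN\otimes_{\cP(\bE)}\cP(\bL).$$
We have $\bE\otimes_\bE\cM\cong\cM\cong\Fun_\bE(\bE,\cM)$, and the first two facts give
\begin{equation}\label{EqScalars}
\Fun^L_\cV(\cV\otimes_\bE\bL,\cM)\cong\Fun_\bE(\bL,\cM),\quad
\Fun^L_\cV(\bR\otimes_\bE\cV,\cN)\cong\Fun_\bE(\bR,\cN).
\end{equation}

A collection of objects $G$ \emph{detects equivalences} if the functors $\Map(G,-)$ are jointly conservative.

\begin{lemma}\label{LemBar}
With this notation:
\begin{enumerate}
\item $\Fun_\bE(\bL,\cM)$ is presentable, and the forgetful functor to $\Fun(\bL,\cM)$ is conservative and preserves colimits;
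\item the objects $r\otimes M$, for $r\in\bR$ and $M\in\cM$, detect equivalences in $\bR\otimes_\bE\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection from a cosimplicial limit to its zeroth term is conservative, since $[0]$ maps to every $[n]$.

(1) The bar resolution of $\cP(\bL)$ by free modules exhibits $\Fun_\bE(\bL,\cM)$ as the limit of $\Fun(\bE^\bullet\times\bL,\cM)$. The maps in this diagram are given by precomposition and by the action of objects of $\bE$ on $\cM$, so it is a diagram in $\PrL$. The forgetful functor is the zeroth projection.

(2) The right adjoint of $\cP(\bR)\otimes\cM\to\bR\otimes_\bE\cM$ is also a zeroth projection, so it is conservative. In $\cP(\bR)\otimes\cM\cong\Fun(\bR^{\mathrm{op}},\cM)$ (HA 4.8.1.17) we have $\Map(r\otimes M,H)\cong\Map(M,H(r))$, and these functors of $H$ are jointly conservative.
\end{proof}

\noindent Call an adjunction between small ordinary categories with strict $\bE$-actions \emph{linear} if both functors, the unit, and the counit commute with the action.

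\begin{lemma}\label{LemAdj}
Let $i:\cK\rightleftarrows\cK':\rho$ be a linear adjunction, with $i$ the left adjoint.
\begin{enumerate}
\item For left modules, $\rho^\ast:\Fun_\bE(\cK,\cM)\to\Fun_\bE(\cK',\cM)$ is left adjoint to $i^\ast$.
\item For right modules, $i\otimes_\bE\cM$ is left adjoint to $\rho\otimes_\bE\cM$.
\end{enumerate}
In each case the unit is induced by the given unit $\id\to\rho i$.
\end{lemma}

\begin{proof}
A linear transformation between linear functors on $\cK$ is a linear functor on $\Delta^1\times\cK$, and a commuting triangle of them is a linear functor on $\Delta^2\times\cK$. Naturally in $[n]$ and $\cK$, there are canonical functors
\begin{gather*}
\Delta^n\times\Fun_\bE(\Delta^n\times\cK,\cM)\to\Fun_\bE(\cK,\cM),\\
\Delta^n\times(\cK\otimes_\bE\cM)\to(\Delta^n\times\cK)\otimes_\bE\cM.
\end{gather*}
So both constructions act on linear transformations, respecting identities, composition, and whiskering. They therefore preserve the triangle identities. In (1) the unit becomes $\id\to(\rho i)^\ast=i^\ast\rho^\ast$, which is why $\rho^\ast$ is the left adjoint.
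\end{proof}

\section{The word model for enriched categories}\label{S3}
\noindent We recall the operadic definitions and restate them in terms of words. We then prove the one combinatorial lemma of the paper, and read off the basic properties of presheaves.

\subsection{Enriched categories and presheaves}\label{S31}
\noindent Call $(X,Y)\in S\times S$ an \emph{edge}. A \emph{path} from $X_0$ to $X_n$ is a word $(X_0,X_1)(X_1,X_2)\cdots(X_{n-1},X_n)$; the empty word counts as a path from each $X$ to itself. The operad $\Assoc_S$ has the edges as its colors. An operation from a finite family of edges to $(X,Y)$ is a total ordering of the family which makes it a path from $X$ to $Y$.

Adjoin a new element $\ast$ to $S$, and put $\ell_X=(X,\ast)$ and $r_X=(\ast,X)$ for $X\in S$. The operad $\LM_S$ is the full suboperad of $\Assoc_{S\amalg\{\ast\}}$ on the edges of $S$ and the $\ell_X$. The operad $\RM_S$ uses the $r_X$ instead. Collapsing $S$ to a point gives fibrations from these three operads to the usual $\Assoc$, $\LM$, and $\RM$.

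\begin{definition}[\cite{GH}, \cite{Ber}]
A \emph{$\cV$-enriched category} with objects $S$ is an object $\cC$ of $\Alg_{\Assoc_S/\Assoc}(\cV)$. Regard a left $\cV$-module $\cM$ as an $\LM$-monoidal $\infty$-category $(\cV;\cM)$. Then $\PSh(\cC;\cM)$ is the fiber over $\cC$ of
$$\Alg_{\LM_S/\LM}(\cV;\cM)\to\Alg_{\Assoc_S/\Assoc}(\cV).$$
The same definition with $\RM_S$ and a right module $\cN$ gives $\coPSh(\cC;\cN)$.
\end{definition}

\begin{definition}
The objects of $\bE$ are the finite words in the edges of $S$. A morphism from $u$ to a word of edges $e_1\cdots e_n$ is a decomposition $u=u_1\cdots u_n$ into consecutive, possibly empty \emph{blocks}, where $u_i$ is a path with the same endpoints as $e_i$. Equivalently, it is an order-preserving map between the sets of positions whose fibers are such paths. Morphisms compose as maps of positions.

With the same morphisms, the words $w\ell_X$ form a category $\bL$, and the words $r_Xw$ form a category $\bR$. Here $w\in\bE$ and $X\in S$.
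\end{definition}

\noindent Under concatenation, $\bE$ is a strict monoidal category with unit the empty word $\emptyset$, while $\bL$ is a strict left module and $\bR$ is a strict right module. Reversing all words and edges reverses the product of $\bE$ and exchanges $\bL$ with $\bR$. Thus each statement below has a \emph{mirror image}, with the same proof.

\begin{proposition}\label{PropModel}
An enriched category $\cC$ is the same as a monoidal functor $\cC:\bE\to\cV$. If $\bE$ acts on $\cM$ and $\cN$ through this functor, then
$$\PSh(\cC;\cM)\cong\Fun_\bE(\bL,\cM),\qquad\coPSh(\cC;\cN)\cong\Fun_\bE(\bR,\cN).$$
These equivalences are natural in $(\cV;\cM)$ and $(\cV;\cN)$, which need not be presentable. The value $\cF(X)$ of a presheaf is its value at $\ell_X$.
\end{proposition}

\begin{proof}
The envelope $\Env_\LM(\LM_S)$ is an ordinary category, which we compute from its definition. An object over the algebra color of $\LM$ is a totally ordered finite family of edges of $S$. An object over the module color is such a family followed by one edge $\ell_X$. A morphism in either fiber is an active morphism of $\LM_S$ compatible with the orderings, which is a decomposition into blocks. The operations of $\LM$ act by concatenation. So this envelope is $(\bE;\bL)$, and its algebra part is $\Env_\Assoc(\Assoc_S)\cong\bE$.

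By \eqref{EqEnv}, we get the first claim, and $\PSh(\cC;\cM)$ is the fiber over $\cC$ of
$$\Fun^\otimes_\LM((\bE;\bL),(\cV;\cM))\to\Fun^\otimes(\bE,\cV).$$
The restricted module $(\bE;\cM)$ is the pullback of $(\cV;\cM)$ along $(\bE;\ast)\to(\cV;\ast)$. So this is also the fiber of $\Fun^\otimes_\LM((\bE;\bL),(\bE;\cM))$ over $\id_\bE$, which is $\Fun_\bE(\bL,\cM)$ by definition. The statement for copresheaves is the mirror image.
\end{proof}

\subsection{Representable presheaves}\label{S32}
\noindent Define the \emph{splicing} functor $\pair{-}{-}:\bL\times\bR\to\bE$ by
$$\pair{u\ell_X}{r_Yw}=u\,(X,Y)\,w.$$
A morphism of $\bL$ preserves the last position, and a morphism of $\bR$ preserves the first. We splice them by gluing the two maps of positions there. In terms of blocks, a last block $p\ell_X$ and a first block $r_Yq$ merge into the path $p(X,Y)q$, and the other blocks are unchanged. Splicing commutes strictly with the left and right actions of $\bE$.

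Let $\eta_X:\emptyset\to(X,X)=\pair{\ell_X}{r_X}$ be the morphism with one empty block.

\begin{lemma}\label{LemWords}
For each $X\in S$ there are linear adjunctions
$$(-)\ell_X:\bE\rightleftarrows\bL:\pair{-}{r_X},\qquad r_X(-):\bE\rightleftarrows\bR:\pair{\ell_X}{-},$$
with left adjoints written on the left. Both have unit $\eta_X$ at the empty word.
\end{lemma}

\begin{proof}
A morphism $u\ell_X\to w\ell_Y$ consists of a decomposition $u=u'p$, where $p$ is a path from $Y$ to $X$, and a morphism $u'\to w$. A morphism $u\to w(Y,X)$ consists of exactly the same data. The resulting bijection
$$\Hom_\bL(u\ell_X,w\ell_Y)\cong\Hom_\bE(u,\pair{w\ell_Y}{r_X})$$
is $f\mapsto\pair{f}{r_X}\circ(u\eta_X)$. So we have an adjunction with unit $u\eta_X$. Its counit $w(Y,X)\ell_X\to w\ell_Y$ is the identity of $w$ followed by the block $(Y,X)\ell_X$. Both commute with concatenation on the left. The second adjunction is the mirror image.
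\end{proof}

\noindent From now on $\cM$ is a presentable left $\cV$-module. For $M\in\cM$, let $\rep_X\otimes M$ be the presheaf $\pair{-}{r_X}\otimes M\in\Fun_\bE(\bL,\cM)$. Its value at $Y$ is $\cC(Y,X)\otimes M$.

\begin{corollary}[Yoneda lemma]\label{CorYoneda}
For $\cF\in\PSh(\cC;\cM)$, evaluating at $X$ and precomposing with $\eta_X\otimes M$ is an equivalence
$$\Map(\rep_X\otimes M,\cF)\to\Map(M,\cF(X)).$$
\end{corollary}

\begin{proof}
Apply Lemma \ref{LemAdj}(1) to the first adjunction of Lemma \ref{LemWords}. Under $\Fun_\bE(\bE,\cM)\cong\cM$, the right adjoint $i^\ast$ is evaluation $\ev_X$ at $\ell_X$, and the left adjoint $\rho^\ast$ is $\rep_X\otimes-$.
\end{proof}

\subsection{Limits and colimits of presheaves}\label{S33}
\begin{corollary}[\cite{Ber} 1.2, 1.4, 1.5]\label{CorColim}
The $\infty$-category $\PSh(\cC;\cM)$ is presentable. The functors $\ev_X$ are jointly conservative, and limits and colimits are computed pointwise. The presheaves $\rep_X\otimes M$ detect equivalences and generate under colimits.
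\end{corollary}

\begin{proof}
Since $\cF(w\ell_X)\cong w\otimes\cF(X)$ naturally in $\cF$, Lemma \ref{LemBar}(1) gives presentability, and shows that the $\ev_X$ are jointly conservative and preserve colimits. By Corollary \ref{CorYoneda} they are right adjoints, so they preserve limits, and the $\rep_X\otimes M$ detect equivalences. For this it is enough to let $M$ range over a small set of generators of $\cM$. Finally, a small set of objects which detects equivalences in a presentable $\infty$-category generates it under colimits.
\end{proof}

\section{Tensor products of presheaves}\label{S4}
\noindent So far we have used only the first adjunction of Lemma \ref{LemWords}. The second one identifies presheaves with a tensor product.

\subsection{The external tensor product}\label{S41}
\noindent Splicing extends to a map of $\cP(\bE)$-bimodules $\cP(\bL)\otimes\cP(\bR)\to\cP(\bE)$. Tensor it with $\cM$ over $\cP(\bE)$ and restrict to $\bL$. The result is a left $\bE$-linear functor
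$$\mu:\bL\times(\bR\otimes_\bE\cM)\to\bE\otimes_\bE\cM\cong\cM.$$
By construction,
\begin{equation}\label{EqMu}
\mu(\ell,-)\cong\pair{\ell}{-}\otimes_\bE\cM,\qquad\mu(-,r\otimes M)\cong\pair{-}{r}\otimes M,
\end{equation}
and both formulas restrict to the same identification $\mu(\ell,r\otimes M)\cong\pair{\ell}{r}\otimes M$.

\begin{theorem}\label{ThmKey}
The functor $Z\mapsto\mu(-,Z)$ is an equivalence
$$\Phi_\cM:\bR\otimes_\bE\cM\to\Fun_\bE(\bL,\cM)\cong\PSh(\cC;\cM).$$
\end{theorem}

\begin{proof}
Write $\Phi=\Phi_\cM$. By \eqref{EqMu}, we have $\ev_X\Phi\cong\pair{\ell_X}{-}\otimes_\bE\cM$ and $\Phi(r_X\otimes M)\cong\rep_X\otimes M$. The first formula and Corollary \ref{CorColim} show that $\Phi$ preserves colimits, so it has a right adjoint $\Phi^R$.

For $Z\in\bR\otimes_\bE\cM$, consider
$$\Map(r_X\otimes M,Z)\xrightarrow{\Phi}\Map(\rep_X\otimes M,\Phi Z)\to\Map(M,(\Phi Z)(X)),$$
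where the second map is the equivalence of Corollary \ref{CorYoneda}. The composite applies $\pair{\ell_X}{-}\otimes_\bE\cM$ and precomposes with $\eta_X\otimes M$. It is therefore an equivalence, by Lemma \ref{LemAdj}(2) applied to the second adjunction of Lemma \ref{LemWords}. Hence the first map is an equivalence. That is, $\Map(r_X\otimes M,-)$ inverts the unit $Z\to\Phi^R\Phi Z$.

The objects $r_X\otimes M$ detect equivalences by Lemma \ref{LemBar}(2), because $r_Xw\otimes M\cong r_X\otimes(w\otimes M)$. So the unit is an equivalence. Their images $\rep_X\otimes M$ also detect equivalences, so $\Phi^R$ is conservative. By a triangle identity, the counit is then an equivalence too.
\end{proof}

\subsection{The internal tensor product}\label{S42}
\noindent It remains to keep track of the pointwise action $(\cF\otimes A)(X)=\cF(X)\otimes A$. This is the usual action on linear functors into a bimodule, which we recall.

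A right module $\cK$ over a monoidal $\infty$-category $\cW$ is encoded by a map of simplicial $\infty$-categories $\cK\times\cW^\bullet\to\cW^\bullet$, and linear functors are simplicial maps over $\cW^\bullet$ (HA 4.2.2). An $(\bE,\cW)$-bimodule $\cB$ is such a diagram in left $\bE$-modules, with $\bE$ acting trivially on $\cW^\bullet$ (HA 4.3.2.7). Apply the product-preserving functor $\Fun_\bE(\bL,-)$ to this diagram, and pull back along the inclusion of constant functors $\cW^\bullet\to\Fun_\bE(\bL,\cW^\bullet)$. This defines the \emph{pointwise action} of $\cW$ on $\Fun_\bE(\bL,\cB)$. Since $\Fun_\bE(\bL,-)$ is right adjoint to $\bL\times-$, currying turns an $(\bE,\cW)$-bimodule functor $\bL\times\cK\to\cB$ into a $\cW$-linear functor $\cK\to\Fun_\bE(\bL,\cB)$.

Taking $\cB=\cW=\cV$ makes $\PSh(\cC)$ a right $\cV$-module. The mirror image makes $\coPSh(\cC)$ a left $\cV$-module.

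\begin{proof}[Proof of Theorem \ref{ThmTensor}]
For $\cM=\cV$, the functor $\mu$ is a map of $(\bE,\cV)$-bimodules, so $\Phi_\cV$ is $\cV$-linear. By Theorem \ref{ThmKey} it is an equivalence of right $\cV$-modules
\begin{equation}\label{EqP}
\bR\otimes_\bE\cV\cong\PSh(\cC).
\end{equation}
In particular $\PSh(\cC)$ is a presentable module. Using Theorem \ref{ThmKey} again,
$$\PSh(\cC)\otimes_\cV\cM\cong\bR\otimes_\bE\cV\otimes_\cV\cM\cong\bR\otimes_\bE\cM\cong\PSh(\cC;\cM).$$
By the first formula of \eqref{EqMu}, this equivalence carries $\ev_X\otimes_\cV\cM$ to $\ev_X$.
\end{proof}

\begin{remark}\label{RmkAction}
The pointwise action is the one in \cite{Ber} Section 5.2. There the bimodule $\cV$ is pulled back along the map $\LM\times\RM\to\mathrm{BM}$ of HA 4.3.2.1. This gives an $\RM$-shaped diagram of $\LM$-monoidal $\infty$-categories, in which $(\ast;\cV)$ acts on $(\cV;\cV)$ by right multiplication. Berman applies $\Alg_{\LM_S/\LM}$ to each term and passes to fibers over $\cC$. By the naturality in Proposition \ref{PropModel}, this amounts to applying $\Fun_\bE(\bL,-)$, as we did. He then identifies the acting $\infty$-category with $\cV$ by evaluation at an object of $S$, and the inverse of this identification is the inclusion of constant functors. (If $S$ is empty, then $\PSh(\cC)$ is contractible and there is nothing to compare.)
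\end{remark}

\section{Duality for presheaves}\label{S5}
\noindent The remaining theorems are now formal. The \emph{Yoneda copresheaf} is the right $\bE$-linear functor $\Yo:\bR\to\PSh(\cC)$ obtained by currying
$$\bL\times\bR\xrightarrow{\pair{-}{-}}\bE\xrightarrow{\cC}\cV.$$
This composite is the restriction of $\mu$ along the canonical functor $\bR\to\bR\otimes_\bE\cV$. So \eqref{EqP} identifies $\Yo$ with that canonical functor.

\begin{proof}[Proof of Theorem \ref{ThmFree}]
By \eqref{EqP}, \eqref{EqScalars}, and Proposition \ref{PropModel}, composition with $\Yo$ is the equivalence
\[\Fun^L_\cV(\bR\otimes_\bE\cV,\cN)\cong\Fun_\bE(\bR,\cN)\cong\coPSh(\cC;\cN).\qedhere\]
\end{proof}

\begin{remark}\label{RmkYoneda}
Berman defines $\Yo$ by composing $\cC$ with a pairing $\LM_S\times\RM_S\to\Assoc_S$ and currying. His construction and ours make sense for any monoidal $\cV$, and both commute with pushforward along monoidal functors. It is therefore enough to compare them for $\cV=\bE$ and $\cC=\id_\bE$, where presheaves form an ordinary category. There both send $Y$ to the presheaf $X\mapsto(X,Y)$. All the structure maps agree, since a word has at most one morphism to a given edge.
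\end{remark}

\noindent Recall (HA 4.6.2) what it means for a presentable right $\cV$-module $P$ and a presentable left $\cV$-module $Q$ to be \emph{dual}. There must be a map of $\cV$-bimodules $e:Q\otimes P\to\cV$ in $\PrL$ and an object $c\in P\otimes_\cV Q$ for which the module maps
$$Q\xrightarrow{Q\otimes c}Q\otimes P\otimes_\cV Q\xrightarrow{e\otimes_\cV Q}Q,\qquad
P\xrightarrow{c\otimes P}P\otimes_\cV Q\otimes P\xrightarrow{P\otimes_\cV e}P$$
are equivalent to the identities. Call these two composites $\alpha(c)$ and $\beta(c)$.

\begin{proof}[Proof of Theorem \ref{ThmDual}]
By \eqref{EqP} and its mirror image, the modules in question are $P=\bR\otimes_\bE\cV$ and $Q=\cV\otimes_\bE\bL$. Define $e:Q\otimes P\to\cV$ from $\cP(\bL)\otimes\cP(\bR)\to\cP(\bE)\to\cV$ by extending scalars on both sides. We obtain functors
$$\alpha:P\otimes_\cV Q\to\Fun^L_\cV(Q,Q),\qquad\beta:P\otimes_\cV Q\to\Fun^L_\cV(P,P).$$
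Identify $P\otimes_\cV Q$ with $\bR\otimes_\bE Q$. Then the restriction of $e\otimes_\cV Q$ along $\bL\to Q$ is the functor $\mu$ for $\cM=Q$. So \eqref{EqScalars} identifies $\alpha$ with $\Phi_Q$, which is an equivalence by Theorem \ref{ThmKey}. By the mirror image, $\beta$ is an equivalence.

Choose $c$ and $c'$ with $\alpha(c)\cong\id_Q$ and $\beta(c')\cong\id_P$. Apply $P\otimes_\cV e\otimes_\cV Q$ to the object $c'\otimes c$ of $P\otimes_\cV Q\otimes P\otimes_\cV Q$. Computing the result in two ways gives
$$c'\cong(P\otimes_\cV\alpha(c))(c')\cong(\beta(c')\otimes_\cV Q)(c)\cong c.$$
Hence $c$ satisfies both identities.
\end{proof}

\noindent Since $\beta(c)\cong\id_P$, the coevaluation $c$ corresponds to the Yoneda copresheaf under $P\otimes_\cV Q\cong\coPSh(\cC;\PSh(\cC))$, as it does in \cite{Ber}.

\end{document}
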